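\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\m}{^{-1}}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\impl}{\Rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Partial cohomology and non-admissible extensions]{Partial cohomology of groups and non-admissible extensions of semilattices of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

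\begin{abstract}
The group $H^2(G,A)$ is known to classify the admissible extensions of a partial $G$-module $A$ by $G$. We find all partial actions on semilattices over which it classifies arbitrary extensions, and all those over which partial cohomology is a derived functor. In general we relate $H^2(G,A)$ to the group of all extensions by a five-term exact sequence, and show that every exact sequence of this shape occurs as soon as $|G|\ge 4$.
\end{abstract}

\maketitle

\section*{Introduction}

The $2$-cocycle identity in Exel's definition of a twisted partial action \cite{E0} led to a cohomology of groups with values in unital partial modules \cite{DK}. Dokuchaev and Khrypchenko then introduced extensions of semilattices of groups by groups \cite{DK2} and defined $H^n(G,A)$ for an arbitrary partial $G$-module $A$ \cite{DK3}. The main result of \cite{DK3}, Theorem 4.9, identifies $H^2(G,A)$ with the set of equivalence classes of \emph{admissible} extensions of $A$ by $G$. Admissibility means that the extension has an order-preserving transversal over the $E$-unitary inverse semigroup $S=E(A)*_\theta G$. The group $\Ext(G,A)$ of all extensions is Lausch's cohomology group $H^2(S^1,A^1)$ \cite{Lausch} (see also \cite{BG,Log}). The two cohomology theories were shown to agree when $S$ is a max-generated $F$-inverse monoid \cite[Corollary 3.18]{DK3}.

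Admissibility remains a hypothesis in the subsequent work on non-abelian kernels \cite{DKM} and on crossed module extensions \cite{DKM2}. The same condition appears in Sieben's twisted actions \cite{Sieben}, and for groupoid extensions it corresponds to the existence of a continuous global section \cite{BE,St}. Brownlowe, Clark, Pardo and Sims \cite{BCPS} give examples in which it fails, and ask in their final remark for a global understanding of this failure through Lausch's $H^2$.

In this paper we determine when the theorem of \cite{DK3} holds without admissibility, and how badly it can fail otherwise. Section~\ref{sec-prelim} fixes the notation. In Section~\ref{sec-comp} we compare the order-preserving cohomology of an arbitrary inverse semigroup with Lausch's cohomology. For a partial module this gives an exact sequence
\begin{align}\label{five-G}
0\to H^2(G,A)\to\Ext(G,A)\to Z^1(G,\cH^1(A))\to H^3(G,A)\to H^3(S^1,A^1),
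\end{align}
where $\cH^1(A)$ is a unital partial module built from $\lim^1$ of the domains of the action. Our first main result is Theorem~\ref{thm-crit}: for a fixed partial action of $G$ on a semilattice, $H^2(G,A)$ classifies all extensions of all modules $A$ \emph{if and only if} every domain $E_x$, $x\ne1$, has a greatest element. In that case $H^n(G,A)\cong H^n(S^1,A^1)$ for all $n\ge2$. In every other case some module has a non-split extension although all its partial cohomology groups of positive degree vanish. Theorem~\ref{thm-derived} describes the partial actions for which $H^n(G,-)\cong H^n(S,-)$ in all degrees; when $S$ is a monoid, the condition is that $S$ be $F$-inverse. In Section~\ref{sec-real} we prove that nothing can be added to \eqref{five-G} in general (see Theorem~\ref{thm-real} and Corollary~\ref{cor-real}). Every inclusion of abelian groups occurs as $H^2(G,A)\subseteq\Ext(G,A)$ if $|G|\ge3$, and every five-term exact sequence occurs as \eqref{five-G} if $|G|\ge4$. For infinite $G$ the comparison maps may be prescribed in all degrees $n\ge 2$ at once. These conditions on $G$ are optimal.

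Several tools come from elsewhere. Section~\ref{sec-comp} adapts the spectral sequence from \v Cech to derived functor cohomology, and Lemma~\ref{lem-coind} is the coinduction of relative homological algebra \cite{Hoch}. The shape of \eqref{five-G} is familiar from generalized crossed products of rings; see \cite{DR} for unital partial actions and for the history. The extension behind Proposition~\ref{prop-univ} is an analogue of the Magnus embedding and of the expansion of Margolis and Meakin \cite{MM}, and paths in Sch\"utzenberger graphs are used to recognize $F$-inverse monoids in \cite{KS}. That $F$-inverse monoids always admit order-preserving transversals is elementary; the new part of Theorem~\ref{thm-crit} is mainly the converse.

\section{Preliminaries}\label{sec-prelim}

\subsection{Partial actions on semilattices}

Let $S$ be an inverse semigroup and $E=E(S)$. We write $\br(s)=ss\m$, $\bd(s)=s\m s$ and $R_e=\{u\in S\mid\br(u)=e\}$. The monoid $S^1$ is obtained by adjoining a new identity to $S$. For the basic notions we refer to \cite{Lawson}.

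Let $\theta=\{\theta_x:E_{x\m}\to E_x\}_{x\in G}$ be a partial action of a group $G$ on a semilattice $E$. As in \cite{DK3}, the ideals $E_x$ are non-empty. The crossed product $S=E*_\theta G=\{e\delta_x\mid e\in E_x\}$ is an $E$-unitary inverse semigroup, and every $E$-unitary inverse semigroup has this form \cite{KL}. We identify $e\delta_1$ with $e$. Then $\br(e\delta_x)=e$, $\bd(e\delta_x)=\theta_{x\m}(e)$, and $e\delta_x\le f\delta_y$ exactly when $x=y$ and $e\le f$. The epimorphism $\kappa:S\to G$, $e\delta_x\mapsto x$, is injective on each $R_e$.

\begin{defn}
We call $\theta$ \emph{almost unital} if $E_x$ has a greatest element for every $x\ne1$. Equivalently, $S^1$ is an $F$-inverse monoid.
\end{defn}

When $E$ has an identity, this is the usual notion of a unital partial action. A basic example is the semilattice $\cE$ of finite subsets $\tau\ni1$ of $G$ under union, with the partial action $\varepsilon_x(\tau)=x\tau$, defined when $x\m\in\tau$. Its crossed product is Exel's semigroup of $G$ (see \cite{KL}).

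\subsection{Modules and their cohomology}\label{subsec-mod}

An \emph{$S$-module} \cite{Lausch} is a semilattice $A=\bigsqcup_{e\in E}A_e$ of abelian groups, written additively, on which $S$ acts by endomorphisms so that $fa=0_f+a$ for $f\in E$ and $s0_e=0_{ses\m}$. Equivalently \cite{Log}, it is a functor to abelian groups from the category $\mathcal L(S)$, whose objects are the idempotents and whose arrows $e\to f$ are the $u\in R_f$ with $\bd(u)\le e$. Thus $S$-modules form an abelian category with enough injectives, in which exactness is checked componentwise. An $E$-module is a presheaf on the poset $E$. Lausch's groups are $H^n(S,A)=\Ext^n_S(\Z_S,A)$, where $\Z_S$ is the constant module.

For $n\ge1$ let $C^n(A)$ be the group of maps $f:S^n\to A$ with $f(s_1,\dots,s_n)\in A_{\br(s_1\dots s_n)}$, equipped with the usual coboundary
\begin{align*}
(\delta f)(s_1,\dots,s_{n+1})&=s_1f(s_2,\dots,s_{n+1})+\sum_{i=1}^n(-1)^if(\dots,s_is_{i+1},\dots)\\
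&\quad+(-1)^{n+1}f(s_1,\dots,s_n).
\end{align*}
The cohomology of this complex, which starts in degree $1$, is $H^n(S^1,A^1)$. We abbreviate it to $H^n(A)$. The order-preserving cochains form a subcomplex. It is completed by $C^0_\le(A)=\lim_EA$, with $(\delta f)(s)=sf(\bd(s))-f(\br(s))$, to a complex $C^\bullet_\le(A)$ with cohomology $H^n_\le(A)$. The inclusion induces the \emph{comparison maps}
$$
\iota^n:H^n_\le(A)\to H^n(A),\qquad n\ge2.
$$
If $S$ is a monoid, then $H^n(A)\cong H^n(S,A)$ for $n\ge2$ \cite[Proposition 2.13]{DK3}.

Discarding the component at the adjoined identity from the resolution $D(S^1)$ of \cite[Proposition 2.12]{DK3}, one gets an exact sequence of $S$-modules
$$
\dots\to F_2\overset{\partial}{\to}F_1\overset{\partial}{\to}F_0\to\Z_S\to0
$$
with free abelian components, such that $C^\bullet(A)=\Hom_S(F_\bullet,A)$ in positive degrees. The group $(F_0)_e$ has the basis $R_e$. The group $(F_1)_e$ has the basis of pairs $(u,t)\in R_e\times S$ with $\bd(u)\le\br(t)$, and $s(u,t)=(su,t)$, $\partial(u,t)=ut-u$. The morphism $\partial:F_2\to F_1$, viewed as an element of $C^2(F_1)$, is $\delta b$, where $b(s)=(\br(s),s)$.

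Now let $S=E*_\theta G$. The $S$-modules are the same as the partial $G$-modules $A$ with $E(A)=E$ whose action extends $\theta$. We call them \emph{modules over $\theta$} and keep the letter $\theta$ for the extended action. Put $E_{(x_1,\dots,x_n)}=E_{x_1}\cap E_{x_1x_2}\cap\dots\cap E_{x_1\dots x_n}$. An invertible multiplier of the ideal of $A$ lying over an ideal $I\subseteq E$ is the same as an element of $\lim_IA$. So the partial cochain groups of \cite{DK3} are
$$
C^n(G,A)=\prod_{(x_1,\dots,x_n)\in G^n}\lim\nolimits_{E_{(x_1,\dots,x_n)}}A,
$$
and the coboundary is the usual one, with $\theta_{x_1}$ in the first term and all terms restricted to $E_{(x_1,\dots,x_{n+1})}$. By \cite[Lemmas 3.11 and 3.13]{DK3} the complexes $C^\bullet(G,A)$ and $C^\bullet_\le(A)$ are isomorphic. We therefore identify $H^n(G,A)$ with $H^n_\le(A)$.

\subsection{Extensions}\label{subsec-ext}

An extension of an $S$-module $A$ by $S$ is an idempotent-separating epimorphism $\pi:U\to S$ of inverse semigroups with $\pi\m(E)=A$, such that conjugation in $U$ induces the given action. Taking factor sets gives a bijection between the equivalence classes of extensions and $H^2(A)$ \cite[Section 7]{Lausch}. A \emph{transversal} is a section of $\pi$ which maps idempotents to idempotents, and $U$ is \emph{admissible} if it has an order-preserving transversal. This happens exactly when the class of $U$ is in the image of $\iota^2$ (see \cite[Subsections 1.4 and 2.4 and the proof of Corollary 3.17]{DK3}).

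Let $A$ be a module over $\theta$. By an \emph{extension of $A$ by $G$} we mean an epimorphism $j:U\to G$ from an inverse semigroup, such that $j\m(1)=A$, $\br(j\m(x))=E_x$ and $\theta_{j(u)}(a)=uau\m$ for $a\in A_{\bd(u)}$. Unlike \cite[Definition 4.2]{DK3}, we do not require admissibility. The formulas $\pi(u)=\br(u)\delta_{j(u)}$ and $j=\kappa\circ\pi$ identify such extensions, and their equivalences, with those of $A$ by $S=E*_\theta G$. Here $\pi$ is the refinement of \cite{DK2}. Hence the equivalence classes form the group
$$
\Ext(G,A)=H^2(A).
$$
In these terms \cite[Theorem 4.9]{DK3} says that $\iota^2$ maps $H^2(G,A)$ bijectively onto the set of admissible classes.

\section{A comparison of $H^n_\le(A)$ and $H^n(A)$}\label{sec-comp}

In this section $S$ is an arbitrary inverse semigroup.

\subsection{Order-preserving cochains}

\begin{lem}\label{lem-c}
If $c\in C^1(A)$ and $\delta c$ is order-preserving, then so is $c$. In particular, $\iota^2$ is injective, and the complexes $C^\bullet(A)$ and $C^\bullet_\le(A)$ have the same group $Z^1(A)$ of $1$-cocycles.
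\end{lem}
\begin{proof}
Let $e\le\br(s)$. The elements $(\delta c)(e,es)=c(e)$ and $(\delta c)(e,s)=ec(s)-c(es)+c(e)$ are comparable and both lie in $A_e$. So they are equal, and $c(es)=ec(s)$.
\end{proof}

Let $B_n$ be the $S$-module whose component at $e$ is the free abelian group on $R_e^{n+1}$, with $S$ acting by left multiplication. Under the simplicial boundary, $B_\bullet\to\Z_S$ is a resolution. Indeed, it has the contracting homotopy
\begin{align}\label{contr}
(u_0,\dots,u_n)\mapsto(e,u_0,\dots,u_n),\qquad u_i\in R_e,
\end{align}
which consists of morphisms of $E$-modules.

Let $S^{(n)}$ be the set of tuples $\mathbf s=(s_1,\dots,s_n)$ with $\bd(s_i)=\br(s_{i+1})$, ordered componentwise, and let $S^{(0)}=E$. The map $\mathbf s\mapsto\br(s_1)$ takes the principal ideal of $\mathbf s$ isomorphically onto that of $\br(s_1)$. We regard any $S$-module as a presheaf on $S^{(n)}$ by pulling it back along this map.

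\begin{lem}\label{lem-B}
One has $C^n_\le(A)\cong\lim_{S^{(n)}}A\cong\Hom_S(B_n,A)$ for all $n\ge0$, and the coboundary is induced by the boundary of $B_\bullet$.
\end{lem}
\begin{proof}
For $\mathbf s\in S^n$, $n\ge 1$, put $s'_1=\br(s_1\dots s_n)s_1$ and $s'_{i+1}=\bd(s'_i)s_{i+1}$. Then $\mathbf s\mapsto\mathbf s'$ is an order-preserving retraction onto $S^{(n)}$, with $\mathbf s'\le\mathbf s$ and $s'_1\dots s'_n=s_1\dots s_n$. For $f\in C^n_\le(A)$ the values $f(\mathbf s')\le f(\mathbf s)$ lie in the same component, so they coincide. Thus restriction to $S^{(n)}$ gives the first isomorphism. The second one is given by the mutually inverse formulas
\begin{align*}
\Phi(u_0,\dots,u_n)&=u_0f(u_0\m u_1,\dots,u_{n-1}\m u_n),\\
f(s_1,\dots,s_n)&=\Phi(\br(s_1),s_1,s_1s_2,\dots,s_1\dots s_n),
\end{align*}
where $\Phi(u_0)=u_0f(\bd(u_0))$ for $n=0$. Omitting the $i$-th entry of $(\br(s_1),s_1,\dots,s_1\dots s_{n+1})$ yields the $i$-th term of $\delta f$.
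\end{proof}

\begin{lem}\label{lem-der}
The functors $\cC^{p,q}(A):=\lim^q_{S^{(p)}}A$, $q\ge0$, are the right derived functors of $C^p_\le$. In particular, $\cC^{\bullet,q}(A)$ is a cochain complex for each $q$.
\end{lem}
\begin{proof}
The pullback to $S^{(p)}$ is exact, so it is enough to show that $\cC^{p,q}(J)=0$ for $q>0$ and $J$ injective. The module $J$ embeds in the $S$-module with components $\prod_{f\le e}J_f$, and hence is a direct summand of it. The pullback of the latter is the presheaf $\mathbf s\mapsto\prod_{\mathbf t\le\mathbf s}J_{\br(t_1)}$. A morphism from a presheaf $N$ to it is just a family of homomorphisms $N_{\mathbf t}\to J_{\br(t_1)}$. Since a projective resolution of the constant presheaf $\Z$ splits at every $\mathbf t$, the higher limits vanish.
\end{proof}

\begin{rem}\label{rem-H}
Let $S=E*_\theta G$. For $\tau\in\cE$ put $E_\tau=\bigcap_{g\in\tau}E_g$ and $\cH^q(A)_\tau=\lim^q_{E_\tau}A$. Restrictions and the isomorphisms $\theta_x:E_\tau\to E_{x\tau}$, $x\m\in\tau$, make $\cH^q(A)$ a module over $\varepsilon$, and
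$$
\cC^{\bullet,q}(A)\cong C^\bullet(G,\cH^q(A)).
$$
\end{rem}
\noindent Indeed, $S^{(p)}$ is the disjoint union of the posets $E_{(x_1,\dots,x_p)}$. This gives the isomorphism of complexes for $q=0$. The general case follows by applying it to an injective resolution of $A$.

\subsection{A spectral sequence and a five-term exact sequence}

In this subsection all complexes are taken from degree $1$ on, so that their first cohomology group is the group of $1$-cocycles.

\begin{prop}\label{prop-ss}
There is a spectral sequence
$$
E_1^{p,q}=\cC^{p,q}(A)\ \Longrightarrow\ H^{p+q}(A),\qquad p\ge1,\ q\ge0,
$$
whose edge maps $E_2^{n,0}\to H^n(A)$, $n\ge2$, are the maps $\iota^n$. In particular, if the complexes $\cC^{\bullet,q}(A)$, $q\ge1$, have zero cohomology, then all $\iota^n$ are isomorphisms.
\end{prop}
\begin{proof}
Let $A\to J^\bullet$ be an injective resolution, and consider the double complexes $C^p_\le(J^q)\subseteq C^p(J^q)$. Since $B_\bullet$ and $F_\bullet$ are exact and $J^q$ is injective, both $C^\bullet_\le(J^q)$ and $C^\bullet(J^q)$ have cohomology only in degree $1$. There it equals $Z^1(J^q)$ by Lemma~\ref{lem-c}. So the inclusion induces an isomorphism on total cohomology. Each $C^p$ is an exact functor, whence the total cohomology of the larger double complex is $H^*(A)$. Now filter the smaller one by $p$ and apply Lemma~\ref{lem-der}. The edge map is induced by $C^\bullet_\le(A)\to C^\bullet_\le(J^0)$, and this map factors in the larger double complex through $C^\bullet(A)$.
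\end{proof}

We shall need an explicit form of the exact sequence of low degree terms. Call an exact sequence $0\to A\to J\to Q\to0$ \emph{suitable} if $\cC^{p,q}(J)=0$ for $p,q\ge1$ and $H^n_\le(J)=0$ for $n\ge2$. This holds whenever $J$ is injective.

\begin{thrm}\label{thm-five}
For every $S$-module $A$ there is a natural exact sequence
\begin{align}\label{five}
0\to H^2_\le(A)\overset{\iota^2}{\to}H^2(A)\overset{\chi}{\to}Z^1(\cC^{\bullet,1}(A))\to H^3_\le(A)\overset{\iota^3}{\to}H^3(A).
\end{align}
For a partial $G$-module it takes the form \eqref{five-G}.
\end{thrm}
\begin{proof}
Fix a suitable sequence. By Proposition~\ref{prop-ss} we also have $H^n(J)=0$ for $n\ge2$. Let $L$ be the image of $C^\bullet_\le(J)$ in $C^\bullet_\le(Q)$. Lemma~\ref{lem-der} gives the exact sequences of complexes
\begin{gather}
0\to C^\bullet_\le(A)\to C^\bullet_\le(J)\to L\to0,\notag\\
0\to L\to C^\bullet_\le(Q)\to\cC^{\bullet,1}(A)\to0.\label{seq-L}
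\end{gather}
The first of them embeds in $0\to C^\bullet(A)\to C^\bullet(J)\to C^\bullet(Q)\to0$. Hence for $n\ge2$ the connecting homomorphisms form a commutative square
\begin{align}\label{square}
\begin{array}{ccc}
H^{n-1}(L)&\longrightarrow&H^{n-1}(Q)\\
\downarrow&&\downarrow\\
H^n_\le(A)&\overset{\iota^n}{\longrightarrow}&H^n(A).
\end{array}
\end{align}
For $n\ge3$ the vertical maps are bijective. For $n=2$ they are surjective, and the kernel of each is the image of $Z^1(J)$. The cohomology sequence of \eqref{seq-L} begins with
$$
0\to Z^1(L)\to Z^1(Q)\to Z^1(\cC^{\bullet,1}(A))\to H^2(L)\to H^2_\le(Q).
$$
Factor the first two terms by the image of $Z^1(J)$, and compose the last map with the injection $\iota^2:H^2_\le(Q)\to H^2(Q)$. In view of \eqref{square} the result is \eqref{five}.

A morphism $A\to A'$ extends to a morphism from any suitable sequence for $A$ to any sequence for $A'$ with injective middle term, and the construction commutes with such morphisms. This proves both the naturality of \eqref{five} and its independence of the suitable sequence. The last assertion follows from Remark~\ref{rem-H}.
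\end{proof}

\section{When all extensions are admissible}\label{sec-crit}

\subsection{A criterion for arbitrary inverse semigroups}

\begin{lem}\label{lem-coind}
For every $S$-module $A$ there is a morphism $\eta:A\to\tilde A$ of $S$-modules, such that $H^n_\le(\tilde A)=0$ for all $n\ge1$ and $\eta$ has a left inverse as a morphism of $E$-modules. If $A$ is finite, or is annihilated by a prime $p$, then the same holds for $\tilde A$, provided in the first case that $S$ is finite.
\end{lem}
\begin{proof}
Let $\tilde A_e$ be the group of order-preserving maps $a:Se\to A$ with $a(u)\in A_{\br(u)}$. For $s\in S$ define $sa\in\tilde A_{ses\m}$ by $(sa)(u)=a(us)$. This makes $\tilde A$ an $S$-module, and $\eta(a)(u)=ua$ defines a morphism $A\to\tilde A$. The map $\varrho(a)=a(e)$, $a\in\tilde A_e$, is left inverse to $\eta$. It is a morphism of $E$-modules, because $a$ preserves the order.

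For any $S$-module $N$, composition with $\varrho$ is an isomorphism $\Hom_S(N,\tilde A)\to\Hom_E(N,A)$. Its inverse sends $\Psi$ to $\Phi$, where $\Phi(z)(u)=\Psi(uz)$. Thus $C^\bullet_\le(\tilde A)\cong\Hom_E(B_\bullet,A)$, which is exact in positive degrees by \eqref{contr}. The last assertion is clear.
\end{proof}

Let $k$ be $\Z$ or $\Z/p\Z$ with $p$ prime, and write $kF_n$ for $k\otimes F_n$. An $S$-module is \emph{$k$-linear} if its components are $k$-modules.

\begin{prop}\label{prop-univ}
For an inverse semigroup $S$ the following are equivalent:
\begin{enumerate}
\item every extension of a $k$-linear $S$-module by $S$ is admissible;
\item $H^2(A)=0$ for every $k$-linear $A$ such that $H^n_\le(A)=0$ for all $n\ge1$;
\item there is an order-preserving $c\in C^1(kF_1)$ with $\partial c(s)=s-\br(s)$ for all $s\in S$.
\end{enumerate}
If they fail, and $S$ and $k$ are finite, then \textup{(ii)} fails for a finite module.
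\end{prop}
\begin{proof}
The implication (i)$\impl$(ii) is obvious. For the rest, note that $kF_\bullet$ is exact in positive degrees, since the components of $F_\bullet$ are free resolutions of $\Z$. Let $K=\ker(\partial:kF_1\to kF_0)$. The cochain $b$ from Subsection~\ref{subsec-mod} satisfies $\partial b(s)=s-\br(s)$, and $\delta b$ is a $2$-cocycle with values in $K$. Denote its class by $\omega\in H^2(K)$.

(ii)$\impl$(iii). We only use (ii) for the module $\tilde K$, which also proves the last assertion. We have $H^2(\tilde K)=0$, so $\eta_*\chi(\omega)=\chi(\eta_*\omega)=0$. The group $\cC^{1,1}(A)$ depends functorially on the underlying $E$-module of $A$. By Lemma~\ref{lem-coind}, $\eta_*$ is therefore injective on $\cC^{1,1}(K)$, and $\chi(\omega)=0$. By Theorem~\ref{thm-five} there is $g\in C^1(K)$ such that $\delta(b+g)$ is order-preserving. Then $c=b+g$ is order-preserving by Lemma~\ref{lem-c}, and $\partial c=\partial b$.

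(iii)$\impl$(i). A $2$-cocycle $f$ with values in a $k$-linear module $A$ is a morphism $kF_2\to A$ vanishing on $\partial(kF_3)$. By exactness $f=\varphi\circ\delta b$ for some morphism $\varphi:K\to A$. Since $c-b$ takes values in $K$, the cocycle $f$ is cohomologous to the order-preserving cocycle $\varphi\circ\delta c$.
\end{proof}

For finite $S$, condition (iii) is a finite system of linear equations over $k$. For $E$-unitary $S$ it can be solved completely.

\subsection{The case of a partial action}

\begin{thrm}\label{thm-crit}
Let $\theta$ be a partial action of a group $G$ on a semilattice $E$, and $S=E*_\theta G$. The following are equivalent:
\begin{enumerate}
\item $\theta$ is almost unital;
\item $\iota^n:H^n(G,A)\to H^n(S^1,A^1)$ is bijective for all $n\ge2$ and all modules $A$ over $\theta$;
\item for every module $A$ over $\theta$, every extension of $A$ by $G$ is admissible;
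\item for every module $A$ over $\theta$, the sets $H^2(G,A)$ and $\Ext(G,A)$ have the same cardinality.
\end{enumerate}
If $\theta$ is not almost unital, then for each prime $p$ there is a module $A$ over $\theta$, annihilated by $p$, such that
$$
H^n(G,A)=0\ \text{ for all }n\ge1,\qquad\Ext(G,A)\ne0.
$$
It can be chosen finite when $G$ and $E$ are finite.
\end{thrm}
\begin{proof}
(i)$\impl$(ii). If $(x_1,\dots,x_n)\ne(1,\dots,1)$, then $E_{(x_1,\dots,x_n)}$ is a finite intersection of principal ideals. So it has a greatest element, and the higher limits over it vanish. For $q\ge1$ the complex $C^\bullet(G,\cH^q(A))$ thus reduces to its factors at $(1,\dots,1)$, each of which is $\lim^q_EA$. The coboundary in degree $n$ is multiplication by $\sum_{i=0}^{n+1}(-1)^i$, which is $1$ for odd $n$ and $0$ for even $n$. Taken from degree $1$ on, this complex has zero cohomology, and Proposition~\ref{prop-ss} applies.

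The implications (ii)$\impl$(iii)$\impl$(iv) follow from Subsection~\ref{subsec-ext}. Since (iv) implies Proposition~\ref{prop-univ}(ii), all the remaining assertions will follow once we show that $\theta$ is almost unital whenever a cochain $c$ as in Proposition~\ref{prop-univ}(iii) exists for some $k$.

Regard $(kF_1)_e$ as the group of $1$-chains of the graph $\Gamma_e$ with vertex set $R_e$, in which $(u,t)$ is an edge from $u$ to $ut$ with label $t$. For $f\le e$, left multiplication by $f$ is a map of labelled graphs $\Gamma_e\to\Gamma_f$ which preserves the value of $\kappa$ on vertices. As $\kappa$ is injective on $R_e$, this map is injective on vertices, and hence on edges. Consequently, it takes the support of any chain isomorphically onto the support of its image.

Fix $x\ne1$. For $e\in E_x$ let $\Delta_e\subseteq\Gamma_e$ be the finite subgraph formed by the edges in the support of $c(e\delta_x)$. Since $c$ is order-preserving, for all $e,e'\in E_x$ we obtain isomorphisms
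\begin{align}\label{Delta}
\Delta_e\cong\Delta_{ee'}\cong\Delta_{e'}
\end{align}
which preserve the labels of edges and the values of $\kappa$ on vertices.

Now fix $e\in E_x$. The coefficients of $\partial c(e\delta_x)=e\delta_x-e$ add up to zero on each connected component of $\Delta_e$. So the distinct vertices $e$ and $e\delta_x$ are joined by a path in $\Delta_e$. Let $t_1,\dots,t_m$ be the labels along this path, where the label of an edge traversed backwards is replaced by its inverse. Since $utt\m=u$ for every edge $(u,t)$, the $i$-th step multiplies the current vertex by $t_i$ on the right. Put $t=t_1\dots t_m$.

For any $e'\in E_x$ the isomorphisms \eqref{Delta} carry our path to a path from $e'$ to $e'\delta_x$ with the same labels. Therefore $e'\delta_x=e't\le t$. It follows that $\kappa(t)=x$ and that $\br(t)$ is the greatest element of $E_x$.
\end{proof}

If non-commutative kernels are allowed, the criterion extends to all inverse semigroups.

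\begin{cor}\label{cor-all}
Let $S$ be an inverse semigroup. Every idempotent-separating epimorphism $\pi:U\to S$ of inverse semigroups has an order-preserving transversal if and only if $S^1$ is $F$-inverse.
\end{cor}
\begin{proof}
Suppose that the transversals exist. By McAlister's covering theorem \cite[Theorem 2.2.4]{Lawson} we may take $U$ to be $E$-unitary. Let $\rho$ be an order-preserving transversal of $\pi$. If $e\le s$ with $e\in E$, then $\rho(e)\le\rho(s)$, so $\rho(s)$ and $s$ are idempotents. Thus $S$ is $E$-unitary, and Theorem~\ref{thm-crit} applies.

Conversely, let $S=E*_\theta G$ with $\theta$ almost unital, and identify $E(U)$ with $E$. For $x\ne1$ choose a preimage $u_x\in U$ of the greatest element of $\kappa\m(x)$. Then $\rho(e)=e$ and $\rho(e\delta_x)=eu_x$ define an order-preserving transversal.
\end{proof}

\begin{rem}
With commutative kernels only, Corollary~\ref{cor-all} is false. If $H\ne1$ is a perfect group and $S=H\cup\{0\}$, then $S$ is not $E$-unitary, but all extensions of $S$-modules are admissible.
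\end{rem}
\noindent Indeed, such an extension is a union of two groups $U_1$ and $U_0$, with $U_0$ abelian. The commutator subgroup of $U_1$ maps onto $H$, and it is killed by the structure homomorphism $U_1\to U_0$. So a transversal with $\rho(H)\subseteq[U_1,U_1]$ is order-preserving. For semigroups which are not $E$-unitary we have no criterion more explicit than Proposition~\ref{prop-univ}(iii).

\subsection{Partial cohomology as a derived functor}

When $E$ has no identity, $H^n(S,A)$ may differ from $H^n(S^1,A^1)$, and the comparison with $H^n(S,A)$ has a different answer.

\begin{lem}\label{lem-corner}
Let $S=E*_\theta G$, and let $x\in G$ and $e\in E$ satisfy $E_x=E$ and $E_{x\m}\subseteq eE$. Put $T=eSe$. Then $A\mapsto eA$ is an equivalence from $S$-modules to $T$-modules, and there are natural isomorphisms
$$
H^n(S,A)\cong H^n(T,eA),\qquad H^n(G,A)\cong H^n_\le(eA),\qquad n\ge0,
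$$
where the last group is computed over $T$.
\end{lem}
\begin{proof}
The category $\mathcal L(T)$ is a full subcategory of $\mathcal L(S)$, and each $f\in E$ is isomorphic to its object $\theta_{x\m}(f)$. This gives the equivalence and the first isomorphism.

Let $B'_\bullet\subseteq B_\bullet$ be the subcomplex of $S$-modules spanned by the tuples all of whose entries satisfy $\bd(u_i)\le e$. Then $eB'_\bullet$ is the resolution $B_\bullet$ of $T$. The map $\gamma(u)=u\cdot\bd(u)\delta_x$ satisfies $\br(\gamma(u))=\br(u)$, $\bd(\gamma(u))\le e$ and $\gamma(su)=s\gamma(u)$. So it induces a chain map $B_\bullet\to B'_\bullet$. The prism operator
$$
(u_0,\dots,u_n)\mapsto\sum_{i=0}^n(-1)^i(u_0,\dots,u_i,\gamma(u_i),\dots,\gamma(u_n))
$$
consists of morphisms of $S$-modules and preserves $B'_\bullet$. It shows that this chain map is a homotopy inverse of the inclusion. The second isomorphism now follows from Lemma~\ref{lem-B}.
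\end{proof}

\begin{thrm}\label{thm-derived}
For $S=E*_\theta G$ the following are equivalent:
\begin{enumerate}
\item $H^n(G,-)\cong H^n(S,-)$ as functors on modules over $\theta$, for all $n\ge0$;
\item the functors $H^n(G,-)$ admit connecting homomorphisms which make them a cohomological $\delta$-functor;
\item there are $x\in G$ and $e\in E$ such that $E_x=E$, $E_{x\m}\subseteq eE$ and $eSe$ is $F$-inverse.
\end{enumerate}
If $S$ is a monoid, these conditions hold if and only if $S$ is $F$-inverse.
\end{thrm}
\begin{proof}
By Lemma~\ref{lem-B}, $H^0(G,-)=\Hom_S(\Z_S,-)$, and $H^n(G,-)$ vanishes on injectives for $n\ge1$. A $\delta$-functor with these properties is the derived functor of $\Hom_S(\Z_S,-)$ \cite[Chapter 2]{Weibel}. Thus (i) and (ii) are equivalent.

(iii)$\impl$(i). By Lemma~\ref{lem-corner} we may assume that $S$ is an $F$-inverse monoid. Then $S^{(n)}$ is a disjoint union of posets with greatest elements, so $\Hom_S(B_n,-)$ is exact for all $n\ge0$. Hence $B_\bullet$ is a projective resolution of $\Z_S$.

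(i)$\impl$(iii). Let $P_f$ be the free abelian group on the pairs $(u,e)\in R_f\times E$ with $\bd(u)\le e$. Under the action $s(u,e)=(su,e)$ we get an $S$-module $P$. The sum of coefficients is an epimorphism $P\to\Z_S$. Let $K$ be its kernel and $\xi\in H^1(S,K)$ the class of this extension. By (i) and Lemma~\ref{lem-coind}, $H^1(S,\tilde K)=0$, so $\eta_*\xi=0$. As $\eta$ has a left inverse over $E$, the epimorphism $P\to\Z_S$ splits over $E$. This gives non-zero elements $z_f\in P_f$, $f\in E$, with $f'z_f=z_{ff'}$.

The map $(u,e)\mapsto(\kappa(u),e)$ embeds each $P_f$ in the free abelian group on $G\times E$, and it is not affected by the action of idempotents. So all the $z_f$ have the same image. If $(x,e)$ belongs to its support, then every $f\in E$ lies in $E_x$ and satisfies $\theta_{x\m}(f)\le e$. Thus Lemma~\ref{lem-corner} applies to $T=eSe$. Together with (i) it shows that $H^2_\le(M)\cong H^2(T,M)\cong H^2(T^1,M^1)$ for every $T$-module $M$. By Theorem~\ref{thm-crit} the $E$-unitary monoid $T$ is $F$-inverse.

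Finally, let $S$ be a monoid. If it is $F$-inverse, then (iii) holds with $x=1$ and $e=1_S$. Conversely, (i) implies condition (iv) of Theorem~\ref{thm-crit}.
\end{proof}

\begin{rem}
The conditions of Theorem~\ref{thm-derived} do not imply those of Theorem~\ref{thm-crit}.
\end{rem}
\noindent For let $\Z$ act partially by translations on the real interval $E=(-\infty,0)$, with the operation $\min$. No domain has a greatest element. However, Theorem~\ref{thm-derived}(iii) holds with $e=-1$ and $x$ the translation by $1$.

\section{Partial modules with prescribed cohomology}\label{sec-real}

\subsection{Two constructions}

\begin{lem}\label{lem-hat}
There is an exact functor $M\mapsto\hat M$, from the cochain complexes of abelian groups concentrated in degrees $1\le p<|G|$ to the modules over $\varepsilon$, such that $C^0(G,\hat M)=0$ and there is a natural quasi-isomorphism $C^\bullet(G,\hat M)\to M$.
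\end{lem}
\begin{proof}
Choose distinct elements $g_p\in G$ for the integers $0\le p<|G|$, and a total order on $G$ in which $g_0>g_1>\dots$. Put $\tau_p=\{g_0,\dots,g_p\}$. Define a covariant functor $\Phi$ on the finite non-empty subsets of $G$, ordered by inclusion, by $\Phi(\tau_p)=M^p$ and $\Phi(\tau)=0$ for all other $\tau$. The inclusion $\tau_p\subset\tau_{p+1}$ goes to the differential of $M$, and all other proper inclusions go to zero. This is a functor because the differential has square zero. Set
$$
\hat M_\tau=\prod_{g\in G}\Phi(g\tau),\qquad(\varepsilon_xa)(g)=a(gx),
$$
with the structure maps induced by $\Phi$. Then $\hat M$ is a module over $\varepsilon$ which depends exactly on $M$, and $\hat M_{\{1\}}=0$.

A partial $n$-cochain $w$ has values $w(x_1,\dots,x_n)\in\hat M_{\{1,x_1,\dots,x_1\dots x_n\}}$. The substitution
$$
w'(h_0,\dots,h_n)=w(h_0\m h_1,\dots,h_{n-1}\m h_n)(h_0)
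$$
identifies $C^\bullet(G,\hat M)$ with the complex $\prod_{(h_0,\dots,h_n)}\Phi(\{h_0,\dots,h_n\})$. This is the \v Cech complex of the cover by the sets $\{\tau\mid h\in\tau\}$, $h\in G$, in the topology of upward closed sets. The projection of a \v Cech complex onto its factors with $h_0<\dots<h_n$ is a homotopy equivalence \cite[Tag 01FG]{Stacks}. In degree $p$ the only such factor that can be non-zero is $M^p$, at $(g_p,\dots,g_0)$. The only term of its coboundary that can be non-zero is the one omitting the first entry. So the resulting complex is $M$.
\end{proof}

Let $\Lambda=\{a,b,0\}$ be the semilattice with $ab=0$, and let $\theta$ be the partial action of $G$ on $\cE\times\Lambda$ given by $\varepsilon$ on the first factor.

\begin{lem}\label{lem-V}
For every morphism $\varphi:M\to N$ of modules over $\varepsilon$ there is an exact sequence $0\to A\to J\to Q\to0$ of modules over $\theta$, such that $\cH^q(J)=\cH^q(Q)=0$ for $q\ge1$ and the map $\cH^0(J)\to\cH^0(Q)$ is isomorphic to $\varphi$.
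\end{lem}
\begin{proof}
A module over $\theta$ is a diagram $D=(D_a\to D_0\leftarrow D_b)$ of modules over $\varepsilon$. For $\tau\in\cE$ the ideal $(\cE\times\Lambda)_\tau$ is the union of the principal ideals generated by $(\tau,a)$ and $(\tau,b)$, and their intersection is generated by $(\tau,0)$. So the constant presheaf $\Z$ on it has a projective resolution
$$
0\to\Z_{(\tau,0)}\to\Z_{(\tau,a)}\oplus\Z_{(\tau,b)}\to\Z\to0
$$
by representable presheaves. Hence $\cH^*(D)$ is the cohomology of the two-term complex $D_a\oplus D_b\to D_0$ given by the difference of the two maps. It remains to take
$$
A=(M\overset{\varphi}{\to}N\leftarrow0),\qquad J=(M\overset{\varphi}{\to}N\overset{\mathrm{id}}{\leftarrow}N),\qquad Q=(0\to0\leftarrow N).\qedhere
$$
\end{proof}

\subsection{Realization of exact sequences}

\begin{thrm}\label{thm-real}
Let $G$ be a group and
\begin{align}\label{given}
0\to X^2\to Y^2\to W^2\to X^3\to Y^3\to W^3\to X^4\to\dots
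\end{align}
an exact sequence of abelian groups, in which all the terms with index $n\ge|G|$ are zero (no condition if $G$ is infinite). Then there is a partial $G$-module $A$ with $E(A)=\cE\times\Lambda$, such that
\begin{enumerate}
\item the sequence \eqref{five-G} is isomorphic to the initial segment of \eqref{given};
\item $\iota^n:H^n(G,A)\to H^n(S^1,A^1)$ is isomorphic to $X^n\to Y^n$ for every $n\ge2$.
\end{enumerate}
\end{thrm}
\begin{proof}
We first realize \eqref{given} by complexes of abelian groups. Let $I^n$ be the kernel of $X^n\to Y^n$, and $V^n$ the image of $Y^n\to W^n$. Then $Y^n$ is an extension of $X^n/I^n$ by $V^n$. Since $\Ext^2_\Z=0$, the map
$$
\Ext^1_\Z(W^n,X^n)\to\Ext^1_\Z(V^n,X^n/I^n)
$$
is surjective. So there is an exact sequence $0\to X^n\to N^{n-1}\to W^n\to0$ which induces the extension $Y^n$. The compositions
$$
N^{n-1}\to W^n\to X^{n+1}\to N^n
$$
make $N$ a complex with $H^{n-1}(N)\cong Y^n$. Let $X$ and $W$ be the complexes with zero differentials which have $X^n$ and $W^n$ in degree $n-1$. By construction, \eqref{given} is the cohomology sequence of
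\begin{align}\label{XNW}
0\to X\to N\to W\to0.
\end{align}

For $p\ge1$ put $M^p=X^{p+1}\oplus X^p$, where $X^1=0$, with the differential $(u,v)\mapsto(0,u)$. The complex $M$ is acyclic, and $(u,v)\mapsto u$ is an epimorphism $M\to X$. All our complexes are concentrated in degrees $1\le p<|G|$. Apply Lemma~\ref{lem-V} to the composition $\hat M\to\hat X\to\hat N$.

By Remark~\ref{rem-H} and Lemma~\ref{lem-hat}, the complex $C^\bullet_\le(J)\cong C^\bullet(G,\hat M)$ is acyclic and vanishes in degree $0$. Thus $0\to A\to J\to Q\to0$ is suitable and $Z^1(J)=0$, so all the vertical maps in \eqref{square} are bijective. Moreover, the comparison maps of $Q$ are bijective by Proposition~\ref{prop-ss}. The functor $C^\bullet(G,-)$ is exact on modules over $\varepsilon$. Hence the sequence \eqref{seq-L} is
$$
0\to C^\bullet(G,\hat X)\to C^\bullet(G,\hat N)\to C^\bullet(G,\hat W)\to0,
$$
and its cohomology sequence is that of \eqref{XNW} by Lemma~\ref{lem-hat}. Now (ii) follows from \eqref{square}, and (i) from the construction of \eqref{five}.
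\end{proof}

\subsection{The role of the order of $G$}

\begin{lem}\label{lem-tors}
If $G$ is finite and $n\ge|G|$, then $H^n(G,A)$ has finite exponent for every partial $G$-module $A$.
\end{lem}
\begin{proof}
For a non-empty set $V$ consider the simplicial chain complex $\mathbb Q[V^{\bullet+1}]$. The antisymmetrization $\alpha_n=\frac1{(n+1)!}\sum_\pi\operatorname{sgn}(\pi)\pi$, where $\pi$ runs over the permutations of the entries, is a natural chain map with $\alpha_0=\mathrm{id}$. By the method of acyclic models, $\mathrm{id}-\alpha_n=\partial h_n+h_{n-1}\partial$ for some natural maps $h_i$. Each $h_i$ is determined by a single rational chain, so $mh_n$ and $mh_{n-1}$ are integral for some integer $m\ge1$. By naturality they define morphisms of $S$-modules $B_n\to B_{n+1}$ and $B_{n-1}\to B_n$. Since $|R_e|\le|G|\le n$, every tuple in $R_e^{n+1}$ has a repeated entry and is killed by $\alpha_n$. Therefore $m\cdot\mathrm{id}=\partial(mh_n)+(mh_{n-1})\partial$ on $B_n$, and $mH^n(G,A)=0$ by Lemma~\ref{lem-B}.
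\end{proof}

\begin{cor}\label{cor-real}
Let $G$ be a group, and let $A$ range over all partial $G$-modules.
\begin{enumerate}
\item Every inclusion $X\subseteq Y$ of abelian groups occurs as $H^2(G,A)\subseteq\Ext(G,A)$ if and only if $|G|\ge3$. If $|G|=2$, the inclusions which occur are exactly those with $2X=0$.
\item Every exact sequence $0\to X^2\to Y^2\to W^2\to X^3\to Y^3$ of abelian groups occurs as \eqref{five-G} if and only if $|G|\ge4$.
\item Every family of homomorphisms $\varphi^n:X^n\to Y^n$, $n\ge2$, with $\varphi^2$ injective occurs as the family $(\iota^n)_{n\ge 2}$ if and only if $G$ is infinite.
\end{enumerate}
\end{cor}
\begin{proof}
The conditions on $|G|$ are necessary by Lemma~\ref{lem-tors}, as one may take $X^n=\Z$ in the relevant degree. For sufficiency, complete the data to a sequence \eqref{given} and use Theorem~\ref{thm-real}. In (i) put $W^2=Y/X$, and in (ii) put $W^3=\coker(X^3\to Y^3)$, the later terms being zero. In (iii) put $W^n=\coker\varphi^n\oplus\ker\varphi^{n+1}$.

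It remains to treat $G=\{1,x\}$. By \cite[Corollary 3.17]{DK3} each class in $H^2(G,A)$ contains a cocycle $w$ which vanishes when one of its arguments is $1$. The cocycle identity at $(x,x,x)$ says that $\theta_x$ fixes $w(x,x)$. So $2w=\delta v$, where $v(1)=0$ and $v(x)=w(x,x)$. Thus $2H^2(G,A)=0$.

Conversely, let $X\subseteq Y$ with $2X=0$. Regard an ordinary $G$-module as a module over $\varepsilon$ by placing it at $G\in\cE$ and placing $0$ at $\{1\}$. Its partial cochains are the ordinary cochains which vanish at $(1,\dots,1)$. So its $1$-cocycles, and its cohomology groups in degrees $n\ge2$, are the ordinary ones. Take $M=\Z G\otimes X$, and take $N=Y$ with $x$ acting as $-1$. The augmentation $M\to X\subseteq N$ is $G$-equivariant, since $2X=0$. As $H^n(G,M)=0$ for $n\ge2$, Lemma~\ref{lem-V} yields a suitable sequence. Evaluation at $x$ identifies $Z^1(L)\subseteq Z^1(Q)$ with $X\subseteq Y$. It also identifies $Z^1(J)$ with $(1+x)\otimes X$, whose image in $Y$ is $2X=0$. By \eqref{square}, $\iota^2$ is isomorphic to the inclusion $X\subseteq Y$.
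\end{proof}

\end{document}
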